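\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo,microtype,enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\newtheorem*{TD}{Theorem D}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\uaut}{\underline{\operatorname{Aut}}}
\newcommand{\uisom}{\underline{\operatorname{Isom}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ptop}{\pi_{1}^{\mathrm{top}}}

\title{Implications between the anabelian conjectures via descent}
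\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bresciani proved that a categorical form of Grothendieck's section conjecture, for smooth proper DM stacks, is insensitive to finitely generated extensions of the base field and implies the hom conjecture. We give simpler proofs of both theorems in their full generality. The first comes down to one application of smooth descent. For the second, we show directly that the closure of a generic lift injects into the base. We also recover his reduction to curves of the conjecture for hyperbolic orbicurves and for elementary anabelian stacks, without using good groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two conjectures of Grothendieck}

Let $X$ be a proper anabelian variety, for instance a curve of genus at least $2$, over a field $k$ finitely generated over $\Q$. Grothendieck's \emph{section conjecture} \cite{gro97} identifies $X(k)$ with the conjugacy classes of sections of $\pi_{1}(X)\to\operatorname{Gal}(\bar k/k)$. His \emph{hom conjecture} similarly describes the morphisms $T\to X$, with $T$ smooth, by homomorphisms $\pi_{1}(T)\to\pi_{1}(X)$. He asserted that the first conjecture implies the second, that being anabelian is a geometric condition, and that the conjectures propagate from curves to iterated fibrations in curves.

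The sections are the rational points of the \emph{étale fundamental gerbe} $\Pi_{X}$ of Borne and Vistoli \cite{bv15}, which receives a morphism $\pi:X\to\Pi_{X}$. Bresciani \cite{bre21} turned Grothendieck's assertions into theorems by means of the following notion.

\begin{definition*}[Bresciani]
A smooth, proper, geometrically connected DM stack $X$ over a field $k$ of characteristic $0$ is \emph{fundamentally fully faithful}, or \emph{fff}, if $X(L)\to\Pi_{X}(L)$ is fully faithful for all finitely generated extensions $L/k$. It is \emph{printable} if all these functors are equivalences.
\end{definition*}

\subsection{Results of the paper}

We give new proofs of the four main theorems of \cite{bre21}, keeping their lettering. Our chief concern is with Theorems A and C. In both, $X$ and $k$ are as in the definition.

\begin{TA}[\ref{thmA}]
For $k'/k$ finitely generated, $X_{k'}$ is printable (resp.\ fff) exactly when $X$ is. Hence, over finitely generated subfields of $\C$, printability is determined by the isomorphism class of $X_{\C}$.
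\end{TA}

The next theorem concerns a conjecture of Borne and Emsalem \cite{be14}. As in \cite{bre21}, the base field is allowed to vary in the passage from curves to orbicurves.

\begin{TB}[\ref{thmB}]
Assume that $k$ is finitely generated over $\Q$.
\begin{enumerate}[\upshape(i)]
\item The fff orbicurves over $k$ are those with Euler characteristic $\chi\le0$.
\item The section conjecture for hyperbolic curves over the finite extensions of $k$ implies that $X(k)\to\Pi_{X}(k)$ is an equivalence for each hyperbolic orbicurve $X/k$.
\item Over the finite extensions of $k$, printability of all hyperbolic curves is equivalent to printability of all hyperbolic orbicurves.
\end{enumerate}
\end{TB}

The hom conjecture is a statement about $X(T)\to\Pi_{X}(T)$.

\begin{TC}[\ref{thmC}]
Let $T$ be a normal, locally noetherian $k$-scheme whose residue fields are finitely generated over $k$. The functor $X(T)\to\Pi_{X}(T)$ is fully faithful when $X$ is fff, and an equivalence when $X$ is printable.
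\end{TC}

The definition of elementary anabelian stacks is recalled in \S\ref{elemsect}.

\begin{TD}[\ref{thmD}]
Over fields finitely generated over $\Q$, every elementary anabelian stack is fff. They are all printable, provided that hyperbolic curves over all such fields satisfy the section conjecture.
\end{TD}

\subsection{Comparison with earlier work}

The proof of Theorem A in \cite[\S6]{bre21} treats finite extensions first. It then reduces to algebraic spaces by a uniformization theorem, constructs field automorphisms of finite order to find the field of definition of a point, and compares two sections by a rigidity lemma for torsors. None of these steps appears here. We spread a lift of a section out over a smooth variety $U$. Lifts are unique over the function fields of $U\times U$ and $U\times U\times U$, hence by normality over these schemes themselves, so there is exactly one descent datum. The same argument gives going down along finite étale covers.

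For Theorem C we keep the strategy of \cite[Theorem 9.1]{bre21}. We take from there the extension of isomorphisms over normal schemes (Lemma \ref{normal}) and the idea of closing up a generic lift in $X\times_{\Phi}T$, with $\Phi$ a finite gerbe; see also \cite{sti05} for a related extension criterion. There are three simplifications.
\begin{itemize}
\item We find $\Phi$ by the descending chain condition, with no stratification or generic flatness. Its existence is essentially due to Noohi \cite[Theorem 6.2]{noo04}, see \cite[Proposition 5.1]{bre21}.
\item We reach each point of the closure directly from the generic point. This removes the induction on heights, and Lemma \ref{normal} replaces the valuative criterion for the universal cover.
\item We only need injectivity on underlying sets, so residue fields are never compared.
\end{itemize}

Theorems B and D follow by the same dévissage as in \cite{bre21}. The exact sequence needed for Theorem D is obtained there from asphericity, goodness and the property $\mathrm{FL}_{\infty}$. We use instead that the fundamental group of the fiber has trivial center. This device is Anderson's \cite{and74}, and for schemes the sequence is well known \cite[Proposition 2.4]{hos14}.

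We know of no proofs of Theorems A and C other than those of \cite{bre21}. Steklov \cite{ste26} extends Theorem B to other DM curves, building on Bresciani's going down theorem. No result of \cite{bre21} is used below: the two properties of $\Pi_{X}$ that we need from its appendix are proved in Appendix \ref{app}.

\subsection{Conventions and notations}

Fields have characteristic $0$. The letters $X,Y$ denote smooth, proper, geometrically connected DM stacks; in particular, their diagonals are finite and unramified. An \emph{orbicurve} is such a stack which has dimension $1$ and is generically a scheme, and a \emph{curve} is an orbicurve which is a scheme. It is \emph{hyperbolic} if its orbifold Euler characteristic $\chi$ is negative. Finite étale covers are representable.

We use the following facts from \cite{bv15}.
\begin{enumerate}[(a)]
\item The fpqc stack $\Pi_{X}$ is a cofiltered limit of finite gerbes $\Phi_{i}$, and $\pi$ is universal for morphisms from $X$ to finite stacks (Proposition 5.5, Theorem 5.7). Each $\Phi_{i}$ is an algebraic stack with finite diagonal. When $k=\bar k$, the universal property says that $\Pi_{X}=B\pi_{1}(X)$ and that $\pi$ classifies the universal cover.
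\item The formation of $\Pi_{X}$ commutes with algebraic extensions of $k$ (Proposition 6.1).
\item On isomorphism classes, $X(k)\to\Pi_{X}(k)$ is Grothendieck's section map (Proposition 9.3).
\end{enumerate}

\section{Lifts of sections}

Given a $k$-scheme $T$ and $\tau\in\Pi_{X}(T)$, put
\[X^{\tau}=X\times_{\Pi_{X}}T.\]
This is a stack over $T$ for the smooth topology. Its objects over a $T$-scheme $T'$ are the \emph{lifts} of $\tau_{T'}$, that is, the pairs $(x,\alpha)$ with $x\in X(T')$ and $\alpha:\pi(x)\xrightarrow{\sim}\tau_{T'}$.

Call a groupoid \emph{contractible} if it is nonempty and there is exactly one arrow between any two objects. For a field $L$, say that $\tau\in\Pi_{X}(L)$ \emph{lifts uniquely} if $X^{\tau}(L)$ is contractible. A functor between groupoids is an equivalence (resp.\ fully faithful) if and only if all its fibers (resp.\ all its nonempty fibers) are contractible. Therefore, with $L$ ranging over the finitely generated extensions of $k$,
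\begin{itemize}
\item $X$ is printable if and only if every $\tau\in\Pi_{X}(L)$ lifts uniquely;
\item $X$ is fff if and only if $\pi(x)$ lifts uniquely for every $x\in X(L)$.
\end{itemize}

\begin{lemma}\label{normal}
Let $T$ be an integral normal $k$-scheme with function field $K$.
\begin{enumerate}[\upshape(i)]
\item A generic section of a finite $T$-scheme extends uniquely to a section.
\item The functors $X(T)\to X(K)$ and $\Pi_{X}(T)\to\Pi_{X}(K)$ are fully faithful.
\item For $\tau\in\Pi_{X}(T)$, the functor $X^{\tau}(T)\to X^{\tau}(K)$ is fully faithful. A lift $(x,\alpha)$ over $K$ extends to $T$ as soon as $x$ does.
\end{enumerate}
\begin{proof}
Part (i) holds because the affine coordinate rings of $T$ are integrally closed in $K$. Apply it to the $\uisom$ schemes of $X$ and of the $\Phi_{i}$, which are finite over $T$, and take the limit over $i$: this gives (ii). By (ii), the isomorphism $\alpha$ and the arrows of $X$ extend uniquely from $K$ to $T$, and their compatibility can be checked over $K$. This is (iii).
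\end{proof}
\end{lemma}

\section{Printability descends}

\begin{proposition}\label{descent}
Let $L/k$ be an extension, $\tau\in\Pi_{X}(L)$, and $L'/L$ a finitely generated extension. If $\tau_{M}$ lifts uniquely for every finitely generated $M/L'$, then $\tau$ lifts uniquely. When $L'/L$ is finite, it suffices to consider finite $M/L'$.
\begin{proof}
Choose a lift $(x,\alpha)\in X^{\tau}(L')$ and a smooth, integral, affine $L$-scheme $U$ with function field $L'$. After shrinking $U$, the point $x$ extends to $U$. By Lemma \ref{normal} the lift extends too, so $X^{\tau}(U)$ is nonempty.

For $n=1,2,3$, let $U^{n}$ be the $n$-fold product over $L$. Each connected component $V$ of $U^{n}$ is integral and normal, and dominates $U$ under the first projection, which is flat. Hence $X^{\tau}(V)$ is nonempty, and the function field $M$ of $V$ is finitely generated over $L'$ (finite, if $L'/L$ is finite). By Lemma \ref{normal}, $X^{\tau}(V)$ maps fully faithfully to the contractible groupoid $X^{\tau}(M)$, so it is contractible. Thus
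\[X^{\tau}(U),\qquad X^{\tau}(U^{2}),\qquad X^{\tau}(U^{3})\]
are all contractible.

By descent along the smooth cover $U\to\spec L$, the groupoid $X^{\tau}(L)$ is equivalent to that of pairs $(z,\varphi)$, where $z\in X^{\tau}(U)$ and $\varphi:p_{1}^{*}z\to p_{2}^{*}z$ is an arrow over $U^{2}$ satisfying the cocycle condition over $U^{3}$. By contractibility, each $z$ admits exactly one $\varphi$, the cocycle condition is automatic, and any two pairs are uniquely isomorphic.
\end{proof}
\end{proposition}

\begin{theorem}\label{thmA}
For $k'/k$ finitely generated, $X_{k'}$ is printable (resp.\ fff) exactly when $X$ is. Over finitely generated subfields of $\C$, both properties are determined by the isomorphism class of $X_{\C}$.
\begin{proof}
By Lemma \ref{basechange}, the condition on $X_{k'}$ is the condition on $X$ restricted to the finitely generated extensions of $k'$. This gives one implication. For the other, let $L/k$ be finitely generated and take $\tau\in\Pi_{X}(L)$ (resp.\ $\tau=\pi(x)$ with $x\in X(L)$). Proposition \ref{descent}, applied to a compositum $L'$ of $L$ and $k'$ over $k$, shows that $\tau$ lifts uniquely.

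Finally, if two stacks over finitely generated subfields of $\C$ become isomorphic over $\C$, then they do so over a finitely generated subfield containing both base fields, and the first assertion applies.
\end{proof}
\end{theorem}

\begin{corollary}\label{etale}
For a finite étale cover $Y\to X$, the stack $Y$ is printable (resp.\ fff) exactly when $X$ is.
\begin{proof}
If $\sigma\in\Pi_{Y}(L)$ has image $\tau\in\Pi_{X}(L)$, then $Y^{\sigma}\simeq X^{\tau}$ by Lemma \ref{cartesian}. So both properties pass from $X$ to $Y$. By the same lemma, an object of $\Pi_{X}(L)$ (resp.\ $X(L)$) comes from $\Pi_{Y}$ (resp.\ $Y$) over some finite $L'/L$. The converse thus follows from Proposition \ref{descent}.
\end{proof}
\end{corollary}

\section{From sections to morphisms}

\begin{lemma}\label{representable}
If $X$ is fff, then $X\to\Phi_{i}$ is representable by algebraic spaces for some $i$.
\begin{proof}
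Let $u:U\to X$ be an affine étale atlas. The group scheme $I=\uaut_{X}(u)$ is finite and unramified over $U$. The kernels $N_{i}$ of $I\to\uaut_{\Phi_{i}}(u)$ form a decreasing filtered family of closed subschemes of the noetherian scheme $I$. So some $N_{i}$ equals their intersection, which is the kernel of $I\to\uaut_{\Pi_{X}}(\pi(u))$.

The residue fields of this $N_{i}$ are finitely generated over $k$, so fff implies that the unit section $U\to N_{i}$ is surjective. As a section of an unramified morphism, it is also an open immersion. Hence $N_{i}$ is trivial. This means that $X\to\Phi_{i}$ is faithful, and thus representable \cite[Tag 04Y5]{stacks}.
\end{proof}
\end{lemma}

The following construction is classical, compare \cite[7.1.7]{ega2}.

\begin{lemma}\label{dominate}
A noetherian local domain $A$ is dominated by a normal local domain $R$ whose residue field is finitely generated over that of $A$.
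\begin{proof}
If $A$ is a field, take $R=A$. Otherwise blow up the maximal ideal, and let $A'$ be the local ring at a generic point of the exceptional divisor. It is a one-dimensional domain dominating $A$ and essentially of finite type over $A$. Let $R$ be the normalization of $A'$, localized at a maximal ideal. Its residue field is finite over that of $A'$ by the Krull--Akizuki theorem \cite[Theorem 11.7]{mat86}.
\end{proof}
\end{lemma}

\begin{theorem}\label{thmC}
Let $T$ be a normal, locally noetherian $k$-scheme whose residue fields are finitely generated over $k$. The functor $X(T)\to\Pi_{X}(T)$ is fully faithful when $X$ is fff, and an equivalence when $X$ is printable.
\begin{proof}
Working on one component at a time, we may take $T$ integral, with function field $K$. Assume that $X$ is fff. Then $X(K)\to\Pi_{X}(K)$ is fully faithful, and by Lemma \ref{normal}(ii) so is $X(T)\to\Pi_{X}(T)$.

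Fix $\tau\in\Pi_{X}(T)$. If $X$ is printable there is a lift $z\in X^{\tau}(K)$, and we must extend it to $T$. Take $\Phi=\Phi_{i}$ as in Lemma \ref{representable} and consider the natural morphism
\[q:X^{\tau}=X\times_{\Pi_{X}}T\longrightarrow Z=X\times_{\Phi}T.\]
Here $Z$ is an algebraic space. It is finite over $X\times T$, hence proper over $T$. Let $S\subseteq Z$ be the schematic closure of the generic section $q(z)$. It is integral, with generic fiber $S_{K}=\spec K$.

\textbf{Every point of $S$ comes from a lift.} Let $s\in S$ lie over $t\in T$. Choose an étale scheme neighborhood $(S',s')$ of $s$, and apply Lemma \ref{dominate} to the quotient of $\mathcal{O}_{S',s'}$ by a minimal prime. We obtain a normal local domain $R$ and a morphism $r:\spec R\to S$ which sends the generic point to the generic point and the closed point to $s$. The residue field $L$ of $R$ is finitely generated over $k(t)$.

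Let $K'$ be the fraction field of $R$. Since $S_{K}=\spec K$, we have $r_{K'}=q(z_{K'})$. Thus the composite $\spec R\to Z\to X$ extends the point of $X$ underlying $z_{K'}$. By Lemma \ref{normal}(iii), $z_{K'}$ extends to some $w\in X^{\tau}(R)$. The morphisms $q(w)$ and $r$ agree generically, so they are equal because $Z$ is separated over $T$. Therefore $s$ is the image under $q$ of the lift $w_{L}\in X^{\tau}(L)$.

\textbf{The morphism $S\to T$ is injective.} Let $s_{1},s_{2}$ lie over $t$. They come from lifts over finitely generated extensions $L_{1},L_{2}$ of $k(t)$. Let $M$ be a compositum of $L_{1}$ and $L_{2}$ over $k(t)$. It is finitely generated over $k$ and $X$ is fff, so the two lifts are isomorphic in $X^{\tau}(M)$. Hence $s_{1}=s_{2}$.

Now $S\to T$ is proper with finite fibers, so it is finite by Zariski's main theorem \cite[Tag 0A4X]{stacks}. By Lemma \ref{normal}(i), $q(z)$ extends to a section $T\to S$. The composite $T\to S\to X$ extends the point underlying $z$, so $z$ extends by Lemma \ref{normal}(iii).
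\end{proof}
\end{theorem}

\section{Orbicurves}

In this section $k$ is finitely generated over $\Q$. The next proof is Grothendieck's argument for the injectivity of the section map \cite{gro97}, carried out on the universal cover.

\begin{lemma}\label{curves}
A curve $C/k$ of positive genus is fff.
\begin{proof}
Let $L/k$ be finitely generated, $x\in C(L)$ and $\tau=\pi(x)$. By Lemma \ref{basechange}, $C^{\tau}\to C_{L}$ is a torsor under the profinite group scheme $\uaut(\tau)$ which becomes the universal cover over $\bar L$. So $C^{\tau}$ is a limit of curves $C_{j}/L$ of positive genus, and all its finite étale covers are pulled back from $\spec L$ \cite[IX, 6.1]{sga1}. We must show that $y=(x,\mathrm{id})$ is its only $L$-point.

Let $J$ be the Jacobian of $C_{j}$, and $a:C^{\tau}\to C_{j}\hookrightarrow J$ the Abel--Jacobi map with $a(y)=0$. The pullback along $a$ of the cover $[n]:J\to J$ has a rational point over $y$. Since it comes from $\spec L$, it has a section. Hence $a(y')\in nJ(L)$ for all $y'\in C^{\tau}(L)$ and $n\ge1$. The group $J(L)$ is finitely generated \cite[Chapter 6, Theorem 1]{lan83}, so $a(y')=0$. Thus $y$ and $y'$ agree in every $C_{j}$.
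\end{proof}
\end{lemma}

\begin{theorem}\label{thmB}
Let $X$ be an orbicurve over $k$.
\begin{enumerate}[\upshape(i)]
\item $X$ is fff exactly when $\chi(X)\le0$.
\item If $\chi(X)<0$ and the hyperbolic curves over finite extensions of $k$ satisfy the section conjecture, then $X(k)\to\Pi_{X}(k)$ is an equivalence.
\item If $\chi(X)<0$ and these curves are printable, then $X$ is printable.
\end{enumerate}
\begin{proof}
A complex orbicurve has a finite étale cover by a curve if $\chi\le0$, and has finite fundamental group if $\chi>0$ \cite[\S5]{bn06}. Embed $\bar k$ in $\C$. By Lemma \ref{basechange} and the multiplicativity of $\chi$, there are a finite extension $k'/k$ and a finite étale cover $Y\to X_{k'}$ such that $Y$ is a hyperbolic curve if $\chi(X)<0$, a curve of genus $1$ if $\chi(X)=0$, and satisfies $\Pi_{Y}=\spec k'$ if $\chi(X)>0$.

In the first two cases $Y$ is fff by Lemma \ref{curves}. In the third it is not, as it has non-isomorphic points over a finite extension. Now (i) and (iii) follow from Theorem \ref{thmA} and Corollary \ref{etale}.

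For (ii), let $\tau\in\Pi_{X}(k)$, and enlarge $k'$ so that $\tau_{k'}$ comes from some $\sigma\in\Pi_{Y}(k')$. For $M/k'$ finite, $X^{\tau}(M)\simeq Y^{\sigma}(M)$ is nonempty by hypothesis, hence contractible by Lemma \ref{curves}. The finite case of Proposition \ref{descent} shows that $\tau$ lifts uniquely.
\end{proof}
\end{theorem}

Since curves are orbicurves, this proves Theorem B.

\section{Elementary anabelian stacks}\label{elemsect}

A \emph{family of hyperbolic orbicurves} is a smooth proper morphism whose fibers are hyperbolic orbicurves. Following \cite{bre21}, $X$ is \emph{constructible by fibrations} if it is obtained from $\spec k$ in finitely many steps of two kinds: passing from the base of such a family to its total space, and passing in either direction along a finite étale cover. It is \emph{elementary anabelian} if it becomes constructible by fibrations over some extension of $k$. Only finitely many morphisms of finite presentation are involved, so the extension can be taken finitely generated.

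\begin{lemma}\label{exact}
If $Y\to X$ is a family of hyperbolic orbicurves over $\C$ and $F$ is its fiber at a complex point, then the sequence of étale fundamental groups
\[1\to\pi_{1}(F)\to\pi_{1}(Y)\to\pi_{1}(X)\to1\]
is exact.
\begin{proof}
\textbf{Right exactness.} The family is topologically locally trivial. Indeed, let $V\to X^{\rm an}$ be an étale chart by a ball. The stabilizers of $Y_{V}$ act faithfully on the vertical tangent lines, because the fibers are generically schemes. So the circle bundle $P$ of vertical tangent directions is a manifold, and $Y_{V}=[P/S^{1}]$. Ehresmann's theorem, with an $S^{1}$-invariant connection, trivializes the proper submersion $P\to V$ equivariantly.

The family and its base changes therefore have long exact homotopy sequences \cite[\S3 and Theorem 5.2]{noo14}. In particular, with $\Delta=\ptop(F)$, the sequence
\[\Delta\to\ptop(Y)\to\ptop(X)\to1\]
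is exact. Profinite completion is right exact, and it yields the étale fundamental groups by Riemann's existence theorem \cite[XII, 5.1]{sga1}, which passes to DM stacks by descent along an étale atlas.

\textbf{The center of $\pi_{1}(F)=\widehat{\Delta}$ is trivial.} The open normal subgroups $N$ whose associated cover is a curve $C$ are cofinal. For such an $N$, the group $\widehat{\Delta}/N$ acts faithfully on $C$, as $F$ is generically a scheme. Since $C$ has genus at least $2$, it acts faithfully on $H_{1}(C,\Z)$ \cite[V.3]{fk92}, hence on $N^{\rm ab}$. This last action is induced by conjugation, so a central element lies in every such $N$.

\textbf{Injectivity.} The family $Y\times_{X}Y\to Y$ has the diagonal as a section, so its homotopy sequence gives a split extension of $\ptop(Y)$ by $\Delta$. Thus $\ptop(Y)$ acts on $\Delta$. Over $F$ this family is $F\times F$ with its diagonal, so the induced action of $\Delta$ on itself is conjugation. Since $\Delta$ is finitely generated, $\aut(\widehat{\Delta})$ is profinite, and we obtain homomorphisms
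\[\widehat{\Delta}\to\pi_{1}(Y)\to\aut(\widehat{\Delta})\]
whose composite is conjugation. The composite is injective, hence so is the first map.
\end{proof}
\end{lemma}

\begin{theorem}\label{thmD}
Over fields finitely generated over $\Q$, every elementary anabelian stack is fff. They are all printable, provided that hyperbolic curves over all such fields satisfy the section conjecture.
\begin{proof}
By Lemma \ref{curves} and Theorem \ref{thmB}, hyperbolic orbicurves over such fields are fff, and they are printable under the additional hypothesis. By Theorem \ref{thmA} and Corollary \ref{etale}, it remains to show that each property passes from $X$ to $Y$ in a family of hyperbolic orbicurves $Y\to X$.

Let $L/k$ be finitely generated and $x\in X(L)$. The morphism of fpqc stacks
\[\Pi_{Y_{x}}\to\Pi_{Y}\times_{\Pi_{X}}\spec L\]
is an isomorphism, because by Lemmas \ref{basechange} and \ref{exact} it becomes one after base change along an embedding $L\subseteq\C$. Now factor the section map of $Y$ as
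\[Y(L)\to X(L)\times_{\Pi_{X}(L)}\Pi_{Y}(L)\to\Pi_{Y}(L).\]
The first functor lies over $X(L)$, and its fiber at $x$ is $Y_{x}(L)\to\Pi_{Y_{x}}(L)$. The second is a base change of $X(L)\to\Pi_{X}(L)$. So both are fully faithful (resp.\ equivalences).
\end{proof}
\end{theorem}

\appendix
\section{Two properties of étale fundamental gerbes}\label{app}

These are the cases of \cite[Propositions A.23, A.25]{bre21} that we need. They translate standard facts about fundamental groups.

\begin{lemma}\label{basechange}
For any extension $k'/k$, the morphism $\Pi_{X_{k'}}\to\Pi_{X}\times_{k}k'$ is an isomorphism. If $k$ and $k'$ are algebraically closed, base change is an equivalence between the finite étale covers of $X$ and those of $X_{k'}$.
\begin{proof}
The second assertion holds for smooth affine $k$-schemes \cite[XIII, 4.6]{sga1}. Apply it to an affine étale atlas $U\to X$, to $U\times_{X}U$ and to $U\times_{X}U\times_{X}U$. Since covers of $X$ are covers of $U$ with descent data, it holds for $X$.

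The first assertion concerns a morphism of fpqc stacks, so it may be checked over $\overline{k'}$. By fact (b) we may thus assume both fields algebraically closed. The morphism is then $B\pi_{1}(X_{k'})\to B\pi_{1}(X)$, an isomorphism by the second assertion.
\end{proof}
\end{lemma}

\begin{lemma}\label{cartesian}
For a finite étale cover $Y\to X$, the morphism $\Pi_{Y}\to\Pi_{X}$ is representable, finite, étale and surjective, and $Y\to X\times_{\Pi_{X}}\Pi_{Y}$ is an isomorphism.
\begin{proof}
By fact (b) and descent of finite étale morphisms, we may assume $k=\bar k$. Then $\Pi_{Y}\to\Pi_{X}$ is $BH\to BG$, where $H=\pi_{1}(Y)$ is an open subgroup of $G=\pi_{1}(X)$. Its pullback along the classifying map of a $G$-torsor $P$ is the finite étale cover $P/H$. When $P$ is the universal cover of $X$, this is $Y$.
\end{proof}
\end{lemma}

\end{document}
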